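\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\logdet}{logdet}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\acc}{acc}
\newcommand{\alogdet}{\widehat{\mathrm{logdet}}}

\begin{document}

\title{The Matrix-Vector Complexity of Approximating the Log Determinant
of a Symmetric Positive Definite Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
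\maketitle

\begin{abstract}
\noindent We determine, up to an absolute constant factor, how many
matrix-vector products are needed to approximate the log determinant of an
$n\times n$ symmetric positive definite (SPD) matrix with condition number at
most $\kappa$. For additive error $\eps n$ and failure probability $\delta$,
the answer is
\[
\Theta\left(\min\left\{n,\ \sqrt{\kappa}\left(\log\frac1\eps
+\frac{\log(1/\delta)}{n\eps^2}\right)\right\}\right).
\]
This holds for all $n\ge1$, $\kappa\ge2$ and $\delta\le1/3$, and all $\eps$
below an absolute constant. The upper bound comes from a multilevel Chebyshev
estimator that does not need to know the scale of the matrix. The lower bound
applies to every adaptive randomized algorithm. It rests on a polynomial method
for matrix-vector queries and on an exact formula for the likelihood of the
answers under a matrix generalized inverse Gaussian distribution.
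\end{abstract}

\section{Introduction}

Log determinants of large SPD matrices enter the likelihood of Gaussian models,
and so they are computed routinely in machine learning and spatial statistics.
When a Cholesky factorization is too expensive, one usually multiplies the
matrix by a sequence of vectors and estimates the log determinant from the
results. The number of such products governs the cost.

\begin{definition}\textsc{[LogDet problem]}\label{def:problem}
An SPD matrix $A\in\R^{n\times n}$ with condition number at most $\kappa$ is
accessible through adaptively chosen products $v\mapsto Av$. Compute a number
$\alogdet(A)$ such that, with probability at least $1-\delta$,
\begin{equation}\label{eq:goal}
\bigl|\alogdet(A)-\logdet(A)\bigr|\le\eps n .
\end{equation}
\end{definition}

Let $\lambda_1\ge\dots\ge\lambda_n>0$ be the eigenvalues of $A$. The main
result of Boutsidis, Drineas, Kambadur, Kontopoulou and
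Zouzias~\cite{BDKKZ17} is an algorithm that uses
\begin{equation}\label{eq:old}
\OO\left(\left(\kappa\,\eps^{-2}\log(1/\eps)+\log n\right)\log(1/\delta)\right)
\end{equation}
products and, with probability $1-2\delta$, has error at most $2\eps\Gamma$,
where $\Gamma=\sum_i\log(7\lambda_1/\lambda_i)$. Since
$n\le\Gamma\le n\log(7\kappa)$, the guarantee~\eqref{eq:goal} is the stronger
of the two. Later work has reduced~\eqref{eq:old} considerably (see
Section~\ref{sec:related}). Here we find the optimal bound.

\subsection{Our contributions}

Throughout the paper, let
\[
\Phi(n,\kappa,\eps,\delta)=\sqrt{\kappa}\left(\log\frac1\eps
+\frac{\log(1/\delta)}{n\eps^2}\right).
\]
Our first result is an algorithm.

\begin{theorem}\label{thm:upper}
Let $\kappa\ge2$, $0<\eps\le1/2$ and $0<\delta\le1/3$. The problem of
Definition~\ref{def:problem} can be solved with $\OO(\Phi)$ products, in time
$\OO(\nnz(A)\cdot\Phi)$.
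\end{theorem}

Alternatively, $n$ products reveal all of $A$. Our main result says that the
better of these two methods is always optimal, even if an interval containing
the spectrum is known in advance. Let $Q(n,\kappa,\eps,\delta)$ be the least
$k$ such that some randomized algorithm making at most $k$ products
achieves~\eqref{eq:goal}, with probability at least $1-\delta$, on every
symmetric $n\times n$ matrix with spectrum in $[1,\kappa]$. Computation between
products is unrestricted.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C,\eps_0>0$ such that, for all $n\ge1$,
$\kappa\ge2$, $0<\eps\le\eps_0$ and $0<\delta\le1/3$,
\[
c\min\{n,\Phi(n,\kappa,\eps,\delta)\}\ \le\ Q(n,\kappa,\eps,\delta)\ \le\
C\min\{n,\Phi(n,\kappa,\eps,\delta)\}.
\]
\end{theorem}

No relation among the four parameters is assumed. We note two consequences.
First, the worst case over all dimensions, which may be compared
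with~\eqref{eq:old}, is
\[
\sup_n Q(n,\kappa,\eps,\delta)=\Theta\left(\sqrt\kappa\,\log\frac1\eps
+\frac{\kappa^{1/4}\sqrt{\log(1/\delta)}}{\eps}\right).
\]
Second, if $\kappa^{1/4}\le\eps_0n$, then $\Omega(n)$ products are needed even
to approximate $\det(A)$ within a factor of $\exp(\kappa^{1/4})$.

The two terms of $\Phi$ have separate lower bounds. For the first term
(Section~\ref{sec:degree}), we delete one number $x$ from a list of $n+1$
numbers and use the rest as the spectrum of a randomly rotated matrix. We show
that the acceptance probability of an algorithm making $k$ products is then a
polynomial of degree at most $2k$ in $x$. For the second term
(Section~\ref{sec:sample}), we draw $A$ from a density proportional to
$\det(A)^{\nu-n}\exp(-\tr A-\psi\tr A^{-1})$. If $\nu=k+1/2$, then the integral
over the part of $A$ that is still unseen after $k$ products is elementary.
This lets us bound what any algorithm learns about $\psi$.

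\subsection{Related Work}\label{sec:related}

The algorithm of~\cite{BDKKZ17} develops the method of Barry and
Pace~\cite{BP99}, which combines a Taylor series with randomized trace
estimation. Chebyshev expansions~\cite{HMS15} and Lanczos
quadrature~\cite{UCS17} lower the degree from about $\kappa$ to about
$\sqrt\kappa$. The tail bounds of Cortinovis and Kressner~\cite{CK22} save a
factor of $n$ in the number of random vectors. For spectrum in $[1,\kappa]$ and
a polynomial of degree $\OO(\sqrt\kappa\log(1/\eps))$, they give
\[
\OO\left(\sqrt\kappa\,\log\frac1\eps\cdot
\left(1+\frac{\log^2\kappa\,\log(1/\delta)}{n\eps^2}\right)\right)
\]
products. Theorem~\ref{thm:upper} removes the factor
$\log^2\kappa\,\log(1/\eps)$ from the second term. Deflation and
preconditioning~\cite{MMMW21,CT26} give further savings on matrices with
decaying spectra. By Theorem~\ref{thm:main}, they cannot do so in the worst
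case.

The idea of spending fewer random vectors on Chebyshev terms of higher degree
is due to Hallman and Troester~\cite{HT22}. They prove a general tail bound for
such multilevel estimators and leave guarantees for specific functions open.
Our estimator is of their type. What we add on the algorithmic side is an
explicit optimal allocation, and a way to normalize $A$ at no asymptotic cost.

On the side of lower bounds, the trace of $A$ itself is treated
in~\cite{WWZ14,MMMW21}. Braverman, Hazan, Simchowitz and
Woodworth~\cite{BHSW20} observed that a Wishart matrix keeps a Wishart Schur
complement after adaptive products. Section~\ref{sec:sample} follows this
approach with a different ensemble. Chewi, de Dios Pont, Li, Lu and
Narayanan~\cite{CDLLN23} proved lower bounds for the trace of the inverse by
combining moment matching with a reduction to block Krylov methods; see
also~\cite{Yu25}, and~\cite{DEM26} for the bound
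$\Omega(\sqrt\kappa\log(1/\eps))$ for linear systems. That reduction replaces
$k$ adaptive products by about $k^2$ Krylov vectors. It therefore needs a large
dimension, and it does not yield the product of a degree and a sample size that
forms the second term of $\Phi$. We also use moment matching, but we avoid the
reduction. The signed density in the proof of Lemma~\ref{lem:poly} is similar
in spirit to the determinantal witnesses that Childs~\cite{Chi26} uses for
quantum lower bounds, and the lemma is a matrix analogue of a recurrence for
simplex splines~\cite{Mic80}.

The matrix generalized inverse Gaussian distribution, and its closure under
Schur complements, are classical~\cite{But98}. Its normalizing constant is the
integral of the generalized Br\'ezin--Gross--Witten model~\cite{MMS96}, which
is known to be elementary at half-integer parameters~\cite{Ale18}. We rederive
the cases that we need in Lemma~\ref{lem:exact}. We know of no earlier use of
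this fact in query complexity.

\section{Preliminaries}

\subsection{Notation}

Logarithms are natural unless a base is shown. We write $\|\cdot\|$ for the
Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm, and
$\nnz(A)\ge n$ for the number of nonzero entries of $A$. Arithmetic is exact.
The letter $c$ denotes positive absolute constants. The Chebyshev polynomials
are defined by $T_j(\cos\phi)=\cos(j\phi)$. They satisfy $|T_j(y)|\le1$ for
$|y|\le1$ and $|T_j(y)|\le(2|y|)^j$ for $|y|\ge1$. For a parameter $r\ge2$, put
\begin{equation}\label{eq:cheb}
\rho=\frac{r-1}{r+1},\qquad a_j=\frac{2\rho^j}{j},\qquad
\zeta=\frac{(r+1)^2}{4},\qquad \chi(x)=\frac{r^2+1-2x}{r^2-1}.
\end{equation}
Then $e^{-3/r}\le\rho\le e^{-2/r}$, and $\chi$ maps $[1,r^2]$ onto $[-1,1]$.

\begin{lemma}\label{lem:cheb}
For $x\in[1,r^2]$ we have $\log x=\log\zeta-\sum_{j\ge1}a_jT_j(\chi(x))$.
\end{lemma}
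\begin{proof}
If $\chi(x)=\cos\phi$, then $x=\zeta\,|1-\rho e^{\ii\phi}|^2$. Now take real
parts in the Taylor series of $\log(1-\rho e^{\ii\phi})$.
\end{proof}

\subsection{Power method}

For $g\ne0$ and an integer $t\ge1$, let $\beta(g,t)=(\|A^tg\|/\|g\|)^{1/t}$.
This is a weighted power mean of the eigenvalues, so it lies in
$[\lambda_n,\lambda_1]$ and is nondecreasing in $t$. We use it to bound all but
a few eigenvalues, which is cheaper than bounding all of them.

\begin{lemma}\label{lem:power}
Let $1\le d\le n$ and $t\ge1+\log(n/d)+(2/d)\log(2/\delta)$, and let $g$ be a
standard Gaussian vector. With probability at least $1-\delta/2$, fewer than
$d$ eigenvalues of $A$ exceed $2\beta(g,t)$.
\end{lemma}
\begin{proof}
Let $L$ be the squared length of the projection of $g/\|g\|$ onto the span of
the top $d$ eigenvectors. For $0<\xi<1$ we have
$\PP[L\le\xi d/n]\le(e\xi)^{d/2}$, by~\cite[Lemma~2.2]{DG03}. If
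$\lambda_d>2\beta(g,t)$, then $L\le4^{-t}\le\xi d/n$ with
$\xi=e^{-1}(\delta/2)^{2/d}$.
\end{proof}

\subsection{Trace estimation}

We use the following tail bound; see~\cite[Section~2.1]{CK22}.

\begin{lemma}\label{lem:trace}
Let $M$ be real symmetric, let $g$ be a standard Gaussian vector, and let
$u>0$. With probability at least $1-2e^{-u}$,
\[
|g^\top Mg-\tr M|\le2\|M\|_F\sqrt u+2\|M\|u .
\]
\end{lemma}

\subsection{Transcripts}

We first prove our lower bounds for complex Hermitian matrices and complex
query vectors. Let $Q_\CC(n,\kappa,\eps,\delta)$ be the corresponding
complexity. By rescaling, $[1,\kappa]$ may be replaced by any interval
$[a,a\kappa]$ with $a>0$. Both $Q$ and $Q_\CC$ are at least $1$ when
$\kappa\ge2$ and $\eps,\delta\le1/3$, because $I$ must be told apart from
$\kappa I$.

Consider an algorithm that makes at most $k<n$ products. We may assume that it
is defined on all Hermitian inputs and makes exactly $k$ products, with
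orthonormal query vectors. Its \emph{transcript} $\cT$ consists of its random
seed and the answers that it receives. The output is a function of $\cT$.
Densities of Hermitian matrices are taken with respect to Lebesgue measure, and
are called \emph{invariant} if unitary conjugation preserves them.

\begin{lemma}\label{lem:transcript}
There are a $\sigma$-finite measure $\omega$ on transcripts and a unitary matrix
$W=W(\cT)$ with the following properties. In the partition
\[
W^*AW=\begin{pmatrix}A_{11}&A_{21}^*\\A_{21}&A_{22}\end{pmatrix},
\qquad A_{11}\in\CC^{k\times k},
\]
the blocks $A_{11}$ and $A_{21}$ are functions of $\cT$. If $A$ has an
invariant density $f$, then the density of $(\cT,A_{22})$ with respect to
$\omega(d\cT)\,dA_{22}$ is the value of $f$ at this block matrix.
\end{lemma}
\begin{proof}
The first $k$ columns of $W$ will be the queries. Fix the seed. We show by
induction on $k$ that $A\mapsto(\cT,A_{22})$ carries Lebesgue measure to a
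product $\omega(d\cT)\,dA_{22}$. For $k=0$, take $W=I$. The next query is a unit
vector in the span of the last $n-k$ columns of $W$. Replace $W$ by
$W(I\oplus U)$, with $U=U(\cT)$ unitary, so that this query becomes column
$k+1$. This replaces $A_{22}$ by $U^*A_{22}U$, which preserves $dA_{22}$ for
each $\cT$. Given $\cT$, the next answer is equivalent to the first column of
the new $A_{22}$, and $dA_{22}$ is a product measure over that column and the
remaining block. This completes the induction. Finally, integrate over the seed
and use $f(A)=f(W^*AW)$.
\end{proof}

\section{An additive error algorithm for general SPD matrices}\label{sec:upper}

\subsection{Algorithm}

Lemma~\ref{lem:cheb} reduces the problem to choosing a scale $\alpha$ and
estimating the traces of Chebyshev polynomials. We estimate the $j$-th trace
from $p_j$ random vectors, where $p_j$ is nonincreasing in $j$. A few
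eigenvalues may exceed $\alpha$, and the polynomials are large there. To keep
these eigenvalues harmless, we compute $\alpha$ from the same vectors that we
use for the traces.

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\STATE \textbf{INPUT}: $A$, a bound $\kappa\ge2$ on its condition number,
$0<\eps\le1/2$ and $0<\delta\le1/3$.
\STATE Set $r=\sqrt{32\kappa}$ and define $a_j,\zeta,\chi$ by~\eqref{eq:cheb}.
\STATE Set $m=\lceil r\log(1/\eps)\rceil$, $d=\lceil n\eps^2/r\rceil$ and
$p=1+\log(16/\delta)/(n\eps^2)$.
\STATE Set $p_j=\lceil p\sqrt{r/j}\,e^{-j/r}\rceil$ for $1\le j\le m$, and
$m_i=\max\{j\le m:p_j\ge i\}$ for $1\le i\le p_1$.
\STATE Set $m_0=\lceil1+\log(n/d)+(2/d)\log(2/\delta)\rceil$.
\STATE For $i=0,1,\dots,p_1$, draw an independent standard Gaussian vector
$g_i$ and compute $\beta_i=\beta(g_i,m_i)$.
\STATE Let $\alpha$ be the least number of the form $2^b\beta_0$, with $b$ an
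integer, such that $\alpha\ge16\max_{i\ge0}\beta_i$.
\STATE Set $B=r^2A/\alpha$ and $C=\chi(B)$. For $1\le i\le p_1$, compute
$g_i^\top T_j(C)g_i$ for $j\le m_i$ by the three-term recurrence.
\STATE \textbf{OUTPUT}: $\displaystyle\alogdet(A)=n\log\frac{\alpha\zeta}{r^2}
-\sum_{j=1}^m\frac{a_j}{p_j}\sum_{i=1}^{p_j}g_i^\top T_j(C)g_i$.
\end{algorithmic}
\caption{Multilevel log determinant estimation}\label{alg:main}
\end{algorithm}

\subsection{Error bound}

For $0<b\le1$, comparison with an integral gives
$\sum_{j\ge1}j^{-1}(j/r)^be^{-j/r}\le\int_0^\infty y^{b-1}e^{-y}dy\le1/b$.
Taking $b=1/4$ and $b=1/2$, and using $\rho\le e^{-2/r}$, we obtain
\begin{equation}\label{eq:sums}
\sum_{j=1}^m\frac{a_j}{\sqrt{p_j}}\le\frac{8}{\sqrt p},\qquad
\sum_{j=1}^m\frac{a_j}{p_j}\le\frac4p,\qquad
\sum_{j=1}^mp_j\le m+2pr .
\end{equation}

\begin{lemma}\label{lem:error}
With probability at least $1-\delta$, the output of Algorithm~\ref{alg:main}
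is within $32\eps n$ of $\logdet(A)$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the spectral projector of $A$ onto the eigenvalues above
$2\beta_0$. By Lemma~\ref{lem:power}, with probability at least $1-\delta/2$ we
have $\tr\Pi\le d-1\le n\eps^2/r$. Fix a vector $g_0$ for which this holds.

We always have $16\beta_0\le\alpha\le32\lambda_1$. Hence $\alpha$ belongs to a
set of at most $2+\log_2(\lambda_1/\beta_0)$ candidates, determined by $g_0$. If
$d=1$, then $\lambda_1\le2\beta_0$ and there are at most $3$ candidates. If
$d>1$, there are at most $2+\log_2\kappa\le r<n\eps^2$. In both cases there are
at most $3e^{n\eps^2}$.

For a candidate $\alpha$, all eigenvalues of $B$ are at least $1$. Let
$\Pi_\alpha\preceq\Pi$ project onto those above $r^2$, and put
$M_j=T_j(C)(I-\Pi_\alpha)$, so that $\|M_j\|\le1$. The error is at most
$\Delta_1+\Delta_2+\Delta_3$, where
\begin{gather*}
\Delta_1=\Bigl|\sum_{j\le m}\frac{a_j}{p_j}\sum_{i=1}^{p_j}
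\bigl(g_i^\top M_jg_i-\tr M_j\bigr)\Bigr|,\qquad
\Delta_2=\sum_{j\le m}\frac{a_j}{p_j}\sum_{i=1}^{p_j}
\bigl|g_i^\top\Pi_\alpha T_j(C)g_i\bigr|,\\
\Delta_3=\Bigl|\logdet(B)-n\log\zeta+\sum_{j\le m}a_j\tr M_j\Bigr| .
\end{gather*}
Let $g$ be the concatenation of $g_1,\dots,g_{p_1}$. Let $E_j$ be the
$p_1\times p_1$ projector onto the first $p_j$ coordinates, and set
$u=pn\eps^2=n\eps^2+\log(16/\delta)$.

We have $\Delta_1=|g^\top Mg-\tr M|$ for $M=\sum_j(a_j/p_j)E_j\otimes M_j$.
By~\eqref{eq:sums} and the triangle inequality, $\|M\|_F\le8\sqrt{n/p}$ and
$\|M\|\le4/p$. Lemma~\ref{lem:trace} and a union bound give
$\Delta_1\le16\eps n+8\eps^2n\le20\eps n$ for all candidates at once, except
with probability $6e^{n\eps^2-u}=3\delta/8$.

To bound $\Delta_2$, we use the value of $\alpha$ that the algorithm selects.
For $\lambda>\alpha$ we have $1\le|\chi(r^2\lambda/\alpha)|\le4\lambda/\alpha$.
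For $i\le p_j$ we have $j\le m_i$, and so $\beta(g_i,j)\le\alpha/16$. Thus
$\|\Pi_\alpha T_j(C)g_i\|\le\|(8A/\alpha)^jg_i\|\le2^{-j}\|g_i\|$, and
\[
|g_i^\top\Pi_\alpha T_j(C)g_i|\le2^{-j}\|\Pi g_i\|\,\|g_i\|
\le2^{-j-1}g_i^\top(\eps^{-1}\Pi+\eps I)g_i .
\]
It follows that $\Delta_2\le g^\top Ng$, where
$N=\sum_j2^{-j-1}(a_j/p_j)E_j\otimes(\eps^{-1}\Pi+\eps I)$ is positive
semidefinite and does not depend on $g$. We have $\tr N\le2\eps n$ because
$a_j\le2$, and $\|N\|u\le2\eps n$ by~\eqref{eq:sums}. Since
$\|N\|_F^2\le\|N\|\tr N$, Lemma~\ref{lem:trace} gives $\Delta_2\le10\eps n$,
except with probability $2e^{-u}\le\delta/8$.

By Lemma~\ref{lem:cheb}, an eigenvalue of $B$ in $[1,r^2]$ contributes at most
$\sum_{j>m}a_j\le(r/m)e^{-2m/r}\le\eps$ to $\Delta_3$. Any other eigenvalue $x$
lies in $(r^2,r^2\kappa/16]$ and contributes $\log(x/\zeta)\le\log\kappa\le r$.
There are at most $n\eps^2/r$ of these, so $\Delta_3\le2\eps n$. The three
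failure probabilities add up to $\delta$.
\end{proof}

\subsection{Running time}

The algorithm makes $m_0+2\sum_{i\ge1}m_i=m_0+2\sum_jp_j$ products. Since
$d\ge n\eps^2/r$, we have $m_0\le2+\log(r/\eps^2)+2pr$. By~\eqref{eq:sums},
the total is $\OO(r\log(1/\eps)+pr)=\OO(\Phi)$. Each product is accompanied by
$\OO(n)$ other operations. Running the algorithm with $\eps/32$ in place of
$\eps$ proves Theorem~\ref{thm:upper}.

\section{A lower bound from polynomial degree}\label{sec:degree}

Fix $\tau>0$ and an algorithm that makes $k<n$ products and then accepts or
rejects. For a multiset $\Lambda$ of $n$ real numbers, let $\acc(\Lambda)$ be
the probability that it accepts the input
\[
U\diag(\Lambda)U^*+\tau G .
\]
Here $U$ is a Haar unitary matrix, and $G$ is an independent Hermitian matrix
that is standard Gaussian for the trace inner product. The only role of $G$ is
to give the input a smooth density. The next lemma says that deleting an
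eigenvalue $x$ gives an acceptance probability of degree at most $2k$ in $x$.

\begin{lemma}\label{lem:poly}
Let $\Lambda$ be a multiset of $n+1$ real numbers. Let $x_j$ be finitely many
elements of $\Lambda$, and let $w_j$ be real weights with $\sum_jw_jx_j^l=0$ for
$0\le l\le2k$. Then $\sum_jw_j\acc(\Lambda\setminus x_j)=0$, where
$\Lambda\setminus x$ denotes $\Lambda$ with one copy of $x$ deleted.
\end{lemma}

\begin{proof}
Let $f_j$ be the density of the input for $\Lambda\setminus x_j$, and let
$f=\sum_jw_jf_j$. These are invariant Schwartz functions. We claim that the
Fourier transform $\hat f(\Xi)$ vanishes at every Hermitian $\Xi$ of rank at most
$2k$.

We use three standard facts about the Schur polynomials $s_\pi$, evaluated at the
eigenvalues of a matrix~\cite{Mac95}. First,
$(\tr X)^l=\sum_{|\pi|=l}d_\pi s_\pi(X)$, where $d_\pi$ counts standard
tableaux. Second, $\E\,s_\pi(\Xi UDU^*)=s_\pi(\Xi)s_\pi(D)/s_\pi(I)$ if $\pi$
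has at most $n$ parts. Together these give
\[
\hat f(\Xi)=e^{-\tau^2\|\Xi\|_F^2/2}\sum_{l\ge0}\frac{\ii^l}{l!}
\sum_{|\pi|=l}\frac{d_\pi s_\pi(\Xi)}{s_\pi(I)}
\sum_jw_js_\pi(\Lambda\setminus x_j),
\]
where $\pi$ runs over partitions with at most $n$ parts. If $\Xi$ has rank at
most $2k$, then $s_\pi(\Xi)=0$ unless $\pi$ has at most $2k$ parts. For such
$\pi$ the third fact, the Jacobi--Trudi identity, states that
$s_\pi=\det[h_{\pi_a-a+b}]_{a,b=1}^{2k}$, where $h_l$ is the complete symmetric
polynomial. The generating function of the $h_l$ shows that
\[
h_l(\Lambda\setminus x)=h_l(\Lambda)-x\,h_{l-1}(\Lambda).
\]
Hence $s_\pi(\Lambda\setminus x)$ is a polynomial of degree at most $2k$ in $x$,
and the sum over $j$ vanishes. This proves the claim.

Now let $\bar f(A_{11},A_{21})=\int f\,dA_{22}$. Its Fourier transform is the
restriction of $\hat f$ to matrices whose lower right $(n-k)\times(n-k)$ block
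is zero. These have rank at most $2k$. Since $\bar f$ is a Schwartz function, it
vanishes everywhere. By Lemma~\ref{lem:transcript},
$\sum_jw_j\acc(\Lambda\setminus x_j)$ is the integral of $\bar f$ against
$\omega$ over the accepting transcripts.
\end{proof}

\subsection{Two distributions with matching moments}

\begin{lemma}\label{lem:fejer}
Let $r\ge2$ and let $K\ge1$ be an integer. There are points $x_j\in[1,r^2]$ and
weights $q_j\ge0$, indexed by the integers $-2K<j\le2K$, such that
\begin{enumerate}
\item[(a)] $\sum_jq_j=2$, and $q_j\le2/j^2$ for $j\ne0$;
\item[(b)] $\sum_j(-1)^jq_jx_j^l=0$ for $0\le l\le K$;
\item[(c)] $\gamma:=-\sum_j(-1)^jq_j\log x_j\ge e^{-9K/r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\phi_j=\pi j/(2K)$, $x_j=\chi^{-1}(\cos\phi_j)$ and $q_j=F(\phi_j)/(2K)$,
where $F$ is the Fej\'er kernel
\[
F(\phi)=\sum_{|b|<K}\Bigl(1-\frac{|b|}K\Bigr)e^{\ii b\phi}
=\frac{\sin^2(K\phi/2)}{K\sin^2(\phi/2)} .
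\]
Part (a) follows from the orthogonality of the $4K$-th roots of unity and from
$|\sin(\phi_j/2)|\ge|j|/(2K)$. Since $(-1)^j=e^{2\ii K\phi_j}$, orthogonality
also gives
\[
\sigma_l:=\sum_j(-1)^jq_jT_l(\chi(x_j))
=2\sum_{\substack{|b|<K\\ b+l\,\equiv\,2K\ (\mathrm{mod}\ 4K)}}
\Bigl(1-\frac{|b|}K\Bigr).
\]
Thus $\sigma_l=0$ for $0\le l\le K$, which is (b). Moreover, $\sigma_l\ge0$ for
all $l$, and $\sum_{K<l<3K}\sigma_l=2K$. By Lemma~\ref{lem:cheb},
$\gamma=\sum_{l\ge1}a_l\sigma_l\ge2Ka_{3K}\ge\rho^{3K}\ge e^{-9K/r}$.
\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{lem:lb1}
There is an absolute constant $\eps_1>0$ such that, for $\kappa\ge16$,
$\eps\le\eps_1$ and $n\ge1/\eps$,
\[
Q_\CC(n,\kappa,\eps,1/3)\ge c\min\{n,\sqrt\kappa\log(1/\eps)\}.
\]
\end{lemma}

\begin{proof}
Since $n\ge1/\eps_1$, we may treat $n$ as large. Put
$r=\min\{\sqrt\kappa/2,n\}$. Suppose that an algorithm succeeds with $k$
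products, where
\[
1\le k\le\min\{n/400,\ r\log(1/\eps)/72\}.
\]
It suffices to derive a contradiction. After rescaling, the algorithm handles
all spectra in $[1/2,2r^2]$. Apply Lemma~\ref{lem:fejer} with $K=2k$, so that
$\gamma\ge\eps^{1/4}\ge n^{-1/4}$. The weights $q_j$ define a probability
distribution $\mu_0$ on the even indices and a probability distribution $\mu_1$
on the odd indices. Starting from one fixed multiset, we will delete
$s=\lfloor n/20\rfloor$ points, drawn either all from $\mu_0$ or all from $\mu_1$.

\emph{The multiset.} Let $n_j=\lceil6sq_j+4\log_2n\rceil$ if $|j|\le n^{3/4}$,
and let $n_j=8$ otherwise. Then
$\sum_jn_j\le12s+32K+\OO(n^{3/4}\log n)\le n$. Let $\Lambda$ consist of $n_j$
copies of $x_j$ for each $j$, together with enough copies of $1$ to make
$|\Lambda|=n+s$.

Call a sequence of indices \emph{safe} if each $j$ occurs fewer than $n_j$
times. Consider at most $s$ independent indices, each drawn from $\mu_0$ or from
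$\mu_1$. The probability that $j$ occurs at least $n_j$ times is at most
$(sq_j)^{n_j}/n_j!\le n^{-4}$. For $|j|\le n^{3/4}$ this follows from
$(esq_j/n_j)^{n_j}\le2^{-n_j}$, and for the other $j$ from $sq_j\le n^{-1/2}$.
So the sequence is safe except with probability $4Kn^{-4}\le n^{-3}$.

\emph{The test.} Choose $\tau$ so that $\|\tau G\|\le1/(4n)$ with probability at
least $0.99$. On this event, adding $\tau G$ to a matrix with spectrum in
$[1,r^2]$ keeps the spectrum in $[1/2,2r^2]$ and changes the log determinant by
at most $1$. For $b\in\{0,1\}$ let
$L_b=\sum_{x\in\Lambda}\log x-s\,\E_{j\sim\mu_b}\log x_j$, so that
$L_0-L_1=s\gamma$. Accept when the output exceeds $(L_0+L_1)/2$. Define
\[
P(j_1,\dots,j_s)=\acc(\Lambda\setminus\{x_{j_1},\dots,x_{j_s}\})
\]
if each $j$ occurs at most $n_j$ times, and $P=0$ otherwise.

Under $\mu_b^{\otimes s}$, the sum $\sum_i\log x_{j_i}$ has variance at most
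$s\log^2r\le s\log^2n$. By Chebyshev's inequality, it is within $s\gamma/8$ of
its mean except with probability $\OO(n^{-1/2}\log^2n)$. Also,
$\eps n+1\le2\eps n\le s\gamma/8$ if $\eps_1$ is small. So the output is within
$s\gamma/4$ of $L_b$ with probability at least $2/3-0.01-o(1)$, and
\begin{equation}\label{eq:gap}
\E_{\mu_0^{\otimes s}}P\ge0.6,\qquad\E_{\mu_1^{\otimes s}}P\le0.4 .
\end{equation}

\emph{The hybrid argument.} Change the distributions of $j_1,\dots,j_s$ from
$\mu_0$ to $\mu_1$ one at a time. At each step, condition on the other $s-1$
indices. If they form a safe sequence, deleting their points leaves a multiset
of size $n+1$ that contains every $x_j$. By Lemma~\ref{lem:poly} with
$w_j=(-1)^jq_j$, the conditional expectation of $P$ does not change. Each step
therefore changes $\E P$ by at most $n^{-3}$. The total change is at most
$n^{-2}$, which contradicts~\eqref{eq:gap}.
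\end{proof}

\section{A lower bound from sampling error}\label{sec:sample}

For $\nu\in\R$ and a positive definite $\Psi\in\CC^{m\times m}$, let
$\cG_m(\nu,\Psi)$ be the distribution on positive definite Hermitian
$m\times m$ matrices with density
\[
\frac{1}{Z_{m,\nu}(\Psi)}\det(S)^{\nu-m}\exp\bigl(-\tr S-\tr(\Psi S^{-1})\bigr),
\]
where $Z_{m,\nu}(\Psi)$ is the normalizing constant. Our starting point is that
the case $\nu=1/2$ is explicit.

\begin{lemma}\label{lem:exact}
Let $x_1,\dots,x_m$ be the eigenvalues of $\Psi^{1/2}$. For a constant $c_m$
depending only on $m$,
\begin{equation}\label{eq:exact}
Z_{m,1/2}(\Psi)=c_m\,\frac{\exp(-2\sum_ix_i)}{\prod_{i<j}(x_i+x_j)} .
\end{equation}
Moreover, if $S\sim\cG_m(1/2,\Psi)$, then with probability at least $0.98$,
\begin{equation}\label{eq:conc}
\Bigl|\logdet(S)-\tfrac12\logdet(\Psi)\Bigr|
\le\log\Bigl(100+50\sum_ix_i^{-1}\Bigr).
\end{equation}
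\end{lemma}

\begin{proof}
By continuity, we may take the $x_i$ distinct when computing $Z_{m,\nu}$. Write
$V(y)=\prod_{i<j}(y_j-y_i)$. The Harish-Chandra--Itzykson--Zuber
formula~\cite{IZ80} states that, for a Haar unitary $U$,
\[
\E\exp\tr\bigl(\diag(y)U\diag(z)U^*\bigr)
=\Bigl(\prod_{l<m}l!\Bigr)\frac{\det[e^{y_iz_j}]}{V(y)V(z)} .
\]
Diagonalize $S=U\diag(s)U^*$; the Jacobian is proportional to $V(s)^2$. Apply the
formula with $y_i=x_i^2$ and $z_j=-1/s_j$, for which
$V(z)=V(s)\prod_js_j^{1-m}$. Up to factors depending only on $m$, this gives
\[
Z_{m,\nu}(\Psi)\propto\frac{1}{V(y)}\int_{\R_+^m}V(s)\det[e^{-x_i^2/s_j}]
\prod_js_j^{\nu-1}e^{-s_j}\,ds
\propto\frac{\det[I_{\nu+l}(x_i)]_{1\le i\le m,\ 0\le l<m}}{V(y)},
\]
where $I_a(x)=\int_0^\infty s^{a-1}e^{-s-x^2/s}ds$. The second step is
Andr\'eief's identity.

The classical integrals $I_{1/2}(x)=xI_{-1/2}(x)=\sqrt\pi e^{-2x}$ and the
recurrence $I_{a+1}=aI_a+x^2I_{a-1}$, obtained by integrating by parts, show that
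$I_{l+1/2}(x)=\sqrt\pi e^{-2x}b_l(x)$, where
\[
b_{-1}=1/x,\quad b_0=1,\quad b_1=x+\tfrac12,\quad
b_{l+1}=(l+\tfrac12)b_l+x^2b_{l-1}.
\]
For $l\ge0$, $b_l$ is a monic polynomial of degree $l$. For $l\ge1$, it is
congruent modulo $x^2$ to a scalar multiple of $x+\frac12$. After removing the
factors $\sqrt\pi e^{-2x_i}$, column operations evaluate the determinant as
follows:
\[
\begin{array}{lll}
\nu=1/2: & \text{columns }1,x,\dots,x^{m-1}, & \text{value }V(x);\\[2pt]
\nu=-1/2: & \text{columns }x^{-1},1,\dots,x^{m-2}, & \text{value }V(x)\prod_ix_i^{-1};\\[2pt]
\nu=3/2: & \text{columns }x+\frac12,x^2,\dots,x^m, &
\text{value }V(x)\bigl(1+\frac12\sum_ix_i^{-1}\bigr)\prod_ix_i .
\end{array}
\]
Since $V(y)=V(x)\prod_{i<j}(x_i+x_j)$, the first line proves~\eqref{eq:exact}. The
other two give $\E\det(S)^{-1}=\det(\Psi)^{-1/2}$ and
$\E\det(S)=\det(\Psi)^{1/2}(1+\frac12\sum_ix_i^{-1})$. Two applications of
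Markov's inequality now prove~\eqref{eq:conc}.
\end{proof}

\subsection{Two estimates for the hard distribution}

\begin{lemma}\label{lem:norm}
Let $S\sim\cG_m(\nu,\Psi)$ and $b\ge\max\{m,|\nu|,\|\Psi\|^{1/2}\}$. With
probability at least $0.99$, both $\|S\|$ and $\|\Psi^{1/2}S^{-1}\Psi^{1/2}\|$
are at most $60b$.
\end{lemma}

\begin{proof}
Fix a unit vector $v$ and take it as the first basis vector. Write
\[
S=\begin{pmatrix}a&az^*\\az&S'+azz^*\end{pmatrix},\qquad a=v^*Sv .
\]
This change of variables has Jacobian $a^{2(m-1)}$. Given $z$ and $S'$, the
density of $a>0$ is proportional to
$a^{\nu+m-2}\exp(-a(1+\|z\|^2)-\Psi_{11}/a)$. For $a\ge8b$, its logarithmic
derivative is at most $2b/a-1+b^2/a^2\le-1/2$. Hence
$\PP[v^*Sv>28b]\le e^{-10b}$. The unit sphere of $\CC^m$ has a $1/4$-net of at
most $9^{2m}$ points, and $\|S\|$ is at most twice the maximum of $v^*Sv$ over
the net. Therefore $\PP[\|S\|>60b]\le9^{2m}e^{-10b}<0.005$.

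The measure $\det(S)^{-m}dS$ is preserved by inversion and by congruence. It
follows that $\Psi^{1/2}S^{-1}\Psi^{1/2}\sim\cG_m(-\nu,\Psi)$, so the same bound
applies to this matrix.
\end{proof}

The constants in the next lemma matter, because its leading terms will cancel
against terms that come from~\eqref{eq:exact}.

\begin{lemma}\label{lem:mean}
If $A\sim\cG_n(\nu,\psi I)$, then
$\E[\psi\tr A^{-1}]\le n\sqrt\psi+(n-\nu)^2/4$.
\end{lemma}

\begin{proof}
Write the eigenvalues as $\sqrt\psi\,e^{y_i}$. The density of $y\in\R^n$ is
proportional to
\[
\prod_{i<j}\sinh^2\frac{y_i-y_j}{2}\cdot
\exp\Bigl(\nu\sum_iy_i-2\sqrt\psi\sum_i\cosh y_i\Bigr).
\]
It is smooth and decays rapidly. For a smooth function $h$ with $h$ and $h'$
bounded, integration by parts gives
\[
\E\sum_i2\sqrt\psi\,h(y_i)\sinh y_i
=\E\Bigl[\sum_i\bigl(h'(y_i)+\nu h(y_i)\bigr)
+\sum_{i<j}\bigl(h(y_i)-h(y_j)\bigr)\coth\frac{y_i-y_j}{2}\Bigr].
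\]
The choice $h=1$ yields $\E[\tr A-\psi\tr A^{-1}]=n\nu$. Next take
$h(y)=\tanh(y/2)$. Then $h(y)\sinh y=\cosh y-1$ and $h'=(1-h^2)/2$, and the term
indexed by $i<j$ equals $1-h(y_i)h(y_j)$. With $H=\sum_ih(y_i)$, we get
\[
\E[\tr A+\psi\tr A^{-1}]-2n\sqrt\psi
=\E\Bigl[\frac{n^2-H^2}{2}+\nu H\Bigr]\le\frac{n^2+\nu^2}{2}.
\]
Subtracting the first identity proves the lemma.
\end{proof}

\subsection{The likelihood of a transcript}

Fix an algorithm that makes $k<n$ products, and put $m=n-k$. We run it on
\[
A\sim\cG_n(k+\tfrac12,\psi I),
\]
and write $\PP_\psi$ and $\E_\psi$ for probability and expectation. In the
notation of Lemma~\ref{lem:transcript}, let
\[
S=A_{22}-A_{21}A_{11}^{-1}A_{21}^*,\qquad
M=\begin{pmatrix}-A_{11}^{-1}A_{21}^*\\I_m\end{pmatrix},\qquad R=M^*M\succeq I_m .
\]
Then $A\succ0$ if and only if $A_{11}\succ0$ and $S\succ0$. In that case
$\det A=\det A_{11}\det S$, and
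\begin{equation}\label{eq:blocks}
W^*AW=N+(0\oplus S),\qquad W^*A^{-1}W=(A_{11}^{-1}\oplus0)+MS^{-1}M^*,
\end{equation}
where $N\succeq0$. The matrices $N$, $M$ and $R$ are functions of $\cT$. So are
the two nonnegative numbers
\[
X=\tr A_{11}^{-1},\qquad Y=\tr R^{1/2}-m .
\]

\begin{lemma}\label{lem:lik}
Given $\cT$, the matrix $S$ has distribution $\cG_m(1/2,\psi R)$. The density of
$\cT$ with respect to $\omega$ has the form
\begin{equation}\label{eq:lik}
p_\psi(\cT)=z(\psi)\,h(\cT)\exp\bigl(-\psi X-2\sqrt\psi\,Y\bigr),
\end{equation}
and
\begin{equation}\label{eq:score}
\E_\psi\bigl[\psi X+\sqrt\psi\,Y\bigr]\le k\sqrt\psi+\tfrac1{16}.
\end{equation}
\end{lemma}

\begin{proof}
The exponent of $\det A$ in the density is $k+\frac12-n=\frac12-m$. By
Lemma~\ref{lem:transcript} and~\eqref{eq:blocks}, the joint density of $(\cT,S)$
is a function of $\cT$ alone times
\[
Z_{n,k+1/2}(\psi I)^{-1}e^{-\psi X}
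\det(S)^{1/2-m}\exp\bigl(-\tr S-\tr(\psi RS^{-1})\bigr).
\]
This proves the first claim. Integrating out $S$ produces $Z_{m,1/2}(\psi R)$.
The denominator in~\eqref{eq:exact} is homogeneous, so $Z_{m,1/2}(\psi R)$ is a
function of $R$ alone times $\psi^{-m(m-1)/4}\exp(-2\sqrt\psi\,(Y+m))$. This
proves~\eqref{eq:lik}. It also gives
\[
\E_\psi[\psi\tr A^{-1}\mid\cT]=\psi X-\psi\frac{d}{d\psi}\log Z_{m,1/2}(\psi R)
=\psi X+\sqrt\psi\,(Y+m)+\frac{m(m-1)}4 .
\]
By Lemma~\ref{lem:mean}, the expectation of the left side is at most
\[
n\sqrt\psi+\frac{(m-1/2)^2}{4}=n\sqrt\psi+\frac{m(m-1)}{4}+\frac1{16}.
\]
Since $n-m=k$, inequality~\eqref{eq:score} follows.
\end{proof}

\begin{lemma}\label{lem:kl}
Let $t>0$, let $J\ge1$ be an integer, and put $\psi_i=t^2(1+i/J)$. For some
$0\le i<J$, the Kullback--Leibler divergence satisfies
\[
\mathrm{KL}(p_{\psi_i}\,\|\,p_{\psi_{i+1}})\le\frac{kt+1/16}{J^2}.
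\]
\end{lemma}

\begin{proof}
Let $g(\psi)=\E_\psi[X+Y/\sqrt\psi]\ge0$. For $\psi<\psi'$,
formula~\eqref{eq:lik} gives
\[
\log\frac{p_\psi}{p_{\psi'}}
=(\psi'-\psi)\Bigl(X+\frac{2Y}{\sqrt\psi+\sqrt{\psi'}}\Bigr)+\text{constant}.
\]
Take the difference of the expectations under $\psi$ and $\psi'$. Since $Y\ge0$
and $1/\sqrt{\psi'}\le2/(\sqrt\psi+\sqrt{\psi'})\le1/\sqrt\psi$, we get
\[
\mathrm{KL}(p_\psi\|p_{\psi'})+\mathrm{KL}(p_{\psi'}\|p_\psi)
\le(\psi'-\psi)\bigl(g(\psi)-g(\psi')\bigr).
\]
Summed over the $J$ consecutive pairs, the right sides telescope to at most
$t^2g(t^2)/J$. By~\eqref{eq:score}, this is at most $(kt+1/16)/J$. Now choose the
pair with the smallest divergence.
\end{proof}

\subsection{The lower bound}

Let $\kappa_0=12000^2$.

\begin{lemma}\label{lem:lb2}
For $n\ge1$, $\kappa\ge\kappa_0$, $\eps\le1/33$ and $\delta\le10^{-4}$,
\[
Q_\CC(n,\kappa,\eps,\delta)\ge
c\min\Bigl\{n,\ \frac{\sqrt\kappa\,\log(1/\delta)}{n\eps^2}\Bigr\}.
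\]
\end{lemma}

\begin{proof}
Put $\eta=\eps n$ and $\ell=\log(1/\delta)>9$. The minimum in the statement is
$n\min\{1,\sqrt\kappa\,\ell/\eta^2\}$. Since $Q_\CC\ge1$, we may assume that
$n\ge33\cdot110$. Replace $\eta$ by $\max\{\eta,110\}$, and then $\kappa$ by
$\min\{\kappa,\eta^4\}$. This can only make the problem easier. If either
parameter changes, the minimum equals $n$ afterwards. So we may assume that
\[
\eta\le n/33,\qquad\kappa\ge\kappa_0,\qquad\log\kappa\le\eta .
\]
Consider a successful algorithm that makes $k$ products. We may assume that
$k\le n/2$, so that $m\ge n/2$. Set
\[
t=\frac{6000n}{\sqrt\kappa}\le\frac n2,\qquad
J=\Bigl\lfloor\frac{n}{33\eta}\Bigr\rfloor\ge\frac{n}{66\eta}.
\]
After rescaling, the algorithm handles all spectra in
$\mathcal I=[t^2/(6000n),\,6000n]$. Let $\psi<\psi'$ be the consecutive pair in
$[t^2,2t^2]$ given by Lemma~\ref{lem:kl}, and let
$D=\mathrm{KL}(p_\psi\|p_{\psi'})$.

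\emph{Good transcripts.} Call $\cT$ \emph{good} if
\[
\|N\|\le60n,\qquad t^2\|A_{11}^{-1}\|\le60n,\qquad t^2\|R\|\le(60n)^2 .
\]
By~\eqref{eq:blocks}, we have $\|N\|,\|S\|\le\|A\|$ and
$\|A_{11}^{-1}\|\le\|A^{-1}\|$, and also $\|R\|=\|MM^*\|\le\|S\|\,\|A^{-1}\|$. So
$\cT$ is good whenever $\|A\|\le60n$ and $t^2\|A^{-1}\|\le60n$.
Lemma~\ref{lem:norm} with $b=n$ shows that
$\PP_\psi[\cT\text{ is good}]\ge0.99$.

The negative part of $\log(p_\psi/p_{\psi'})$ is at most $p_{\psi'}/p_\psi$, which
has mean $1$ under $\PP_\psi$. So the positive part has mean at most $D+1$. By
Markov's inequality, $p_{\psi'}\ge e^{-2D-2}p_\psi$ with $\PP_\psi$-probability
at least $1/2$. Consequently,
\begin{equation}\label{eq:overlap}
\int_{\text{good}}\min\{p_\psi,p_{\psi'}\}\,d\omega\ge0.49\,e^{-2D-2}.
\end{equation}

\emph{The conditional error.} Fix a good $\cT$ and $\theta\in\{\psi,\psi'\}$. Under
$\PP_\theta$, the conditional distribution of $S$ is $\cG_m(1/2,\theta R)$, and
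$t^2I\preceq\theta R\preceq(85n)^2I$. By Lemma~\ref{lem:norm} with $b=85n$, both
$\|S\|$ and $\theta\|MS^{-1}M^*\|=\theta\|R^{1/2}S^{-1}R^{1/2}\|$ are at most
$5100n$, with conditional probability at least $0.99$. In that
case~\eqref{eq:blocks} shows that the spectrum of $A$ lies in $\mathcal I$.
By~\eqref{eq:conc}, with conditional probability at least $0.98$, $\logdet(A)$ is
within $\log(100+50n/t)\le\log\kappa\le\eta$ of
\[
L_\theta=\logdet(A_{11})+\tfrac12\logdet(R)+\tfrac m2\log\theta .
\]
Now $\log(\psi'/\psi)\ge1/(2J)$, so $L_{\psi'}-L_\psi\ge n/(8J)>4\eta$. The output
is determined by $\cT$, so it is farther than $2\eta$ from $L_\theta$ for at least
one $\theta\in\{\psi,\psi'\}$. For that $\theta$, with conditional probability at
least $0.97$, the spectrum lies in $\mathcal I$ and the error exceeds $\eta$.

\emph{Conclusion.} This last event has probability at most $\delta$ under each of
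$\PP_\psi$ and $\PP_{\psi'}$. By~\eqref{eq:overlap},
\[
2\delta\ge0.97\cdot0.49\,e^{-2D-2}\ge e^{-2D}/16 .
\]
Together with Lemma~\ref{lem:kl}, this gives
$kt/J^2\ge D-\frac1{16}\ge\frac12(\ell-\log32)-\frac1{16}\ge\ell/4$. Hence
\[
k\ge\frac{J^2\ell}{4t}\ge c\,\frac{\sqrt\kappa\,n\ell}{\eta^2}. \qedhere
\]
\end{proof}

\section{The matching lower bound for real SPD matrices}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound follows from Theorem~\ref{thm:upper} and the trivial algorithm
with $n$ products. For the lower bound, note that $\min\{n,\Phi\}$ changes by at
most a constant factor when $n$, $\kappa$, $\eps$ or $\delta$ does, as long as
$\eps$ and $\delta$ stay below $1/2$. The median of $\OO(1)$ independent runs
reduces the failure probability from $1/3$ to any fixed constant. So we may
assume that $\delta$, like $\eps$, is below a small absolute constant.

\emph{Complex matrices, $\kappa\ge\kappa_0$.} If $n<1/\eps$, then
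Lemma~\ref{lem:lb2} already gives $Q_\CC\ge cn$. Otherwise both
Lemma~\ref{lem:lb1} and Lemma~\ref{lem:lb2} apply. In either case
$Q_\CC\ge c\min\{n,\Phi\}$.

\emph{Real matrices, $\kappa\ge\kappa_0$.} We may assume $n\ge2$. Given a Hermitian
matrix $H=H_1+\ii H_2$ of order $\lfloor n/2\rfloor$, with $H_1$ and $H_2$ real, form
\[
A=\begin{pmatrix}H_1&-H_2\\H_2&H_1\end{pmatrix},
\]
and append a diagonal entry $1$ if $n$ is odd. The matrix $A$ is real symmetric
and has each eigenvalue of $H$ twice, so $\logdet(A)=2\logdet(H)$. One product
with $H$ simulates one product with $A$. Thus
\[
Q(n,\kappa,\eps,\delta)\ge Q_\CC(\lfloor n/2\rfloor,\kappa,2\eps,\delta)
\ge c\min\{n,\Phi(n,\kappa,\eps,\delta)\}.
\]

\emph{Real matrices, $2\le\kappa<\kappa_0$.} Let $A$ have spectrum in $[1,\kappa_0]$
and put $E=I-A/\kappa_0$. Then
\[
I-E^{2^{28}}=\frac{A}{\kappa_0}\prod_{j=0}^{27}\bigl(I+E^{2^j}\bigr).
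\]
Since $2^{28}>\kappa_0$, the $29$ matrices $I+E^{2^j}$ and $2(I-E^{2^{28}})$ all
have spectrum in $[1,2]$. Up to a known constant, $\logdet(A)$ is a signed sum of
their log determinants. Therefore
\[
Q(n,\kappa,\eps,\delta)\ge Q(n,2,\eps,\delta)
\ge2^{-29}Q(n,\kappa_0,29\eps,29\delta)
\ge c\min\{n,\Phi(n,\kappa,\eps,\delta)\}. \qedhere
\]
\end{proof}

\section{Conclusions}

For every dimension, every failure probability up to $1/3$, every $\kappa\ge2$
and every $\eps\le\eps_0$, the better of two methods is optimal up to a constant
factor: multilevel Chebyshev estimation, and reading the whole matrix. We have not
optimized the constants, and we have not treated $\kappa<2$ or coarse accuracies
$\eps>\eps_0$. The lower bound concerns algorithms that access $A$ only through
products. It does not limit methods that exploit the entries of $A$, such as those
for diagonally dominant matrices.

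\end{document}
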